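\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\overline M}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Exact powers of 11]{On the congruence families of Banerjee and Smoot:\\ The exact powers of 11 on $\mathrm X_0(22)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Smoot proved that $11^{\lceil\alpha/2\rceil}$ divides the $2$-elongated plane partition function $d_2(n)$ when $8n\equiv1\pmod{11^\alpha}$. They conjectured the same divisibility for two families of eta quotients. We prove both conjectures and find the exact power of $11$ in every case. For $d_2(n)$ the exponent can be raised by exactly one when $20\mid\alpha$, and it is best possible otherwise. The extra factor comes from a second order recurrence, which we obtain by comparing the action of $U_{11}^2$ in four different weights.
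\end{abstract}

\maketitle

\section{Introduction}

Gordon and Hughes \cite{GH} set aside the study of congruences on $\Gamma_0(22)$ in 1981 because the group has genus $2$. The first congruence family on this group was recently proved by Banerjee and Smoot \cite{BS}, using a modular equation of degree $33$ and several thousand relations checked by computer. They also proposed two series of further families. In this paper we prove all of these and determine their exact moduli. For some of them, including the family proved in \cite{BS}, the exact modulus is larger than the proposed one infinitely often. Our calculations are small enough to be done by hand.

\subsection{Background}

The $2$-elongated plane partition diamonds of Andrews and Paule \cite{AP} are counted by
\[
\sum_{n\ge0}d_2(n)q^n=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty^7}.
\]
The main theorem of \cite{BS}, an analogue of Atkin's theorem \cite{Atkin} on $p(n)$, is
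\begin{equation}\label{BSthm}
8n\equiv1\pmod{11^\alpha}\quad\Longrightarrow\quad d_2(n)\equiv0\pmod{11^{\lceil\alpha/2\rceil}}.
\end{equation}
Let $v$ be the $11$-adic valuation. For $c\in\{1,5\}$ and $a\in\Z$ put
\[
\sum_{n\ge0}p_{c,a}(n)q^n:=\frac{(-q;q)_\infty^a}{(q;q)_\infty^c},\qquad
e_{c,a}(\alpha):=\min\{v(p_{c,a}(n)):24n\equiv c-a\ (\mathrm{mod}\ 11^\alpha)\},
\]
so that $d_2=p_{5,2}$. Call the pair $(c,a)$ \emph{listed} if
\[
c=1,\ a\equiv3,5,7\ (\mathrm{mod}\ 11),\ |a|\le35,\qquad\text{or}\qquad
c=5,\ a\not\equiv1,3,5\ (\mathrm{mod}\ 11),\ -44\le a\le39.
\]
Conjecture 6.1 of \cite{BS} asserts that $e_{c,a}(\alpha)\ge\lceil\alpha/2\rceil$ for listed pairs.

Such exponents are related to the slopes of overconvergent forms, as explained by Calegari \cite{Cal}; see also Ramsey's appendix to \cite{FKO}. The closest general result is due to Wang \cite{Wang}. He shows that exponents of this kind are linear in $\alpha$ up to an eventually periodic term. He also gives an initial lower bound for the rate of growth, and describes the periodic term when that bound is attained. For listed pairs this bound is $1/2$ if $c=1$, but only $1/3$ if $c=5$. Our main result is the following.

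\begin{theorem}\label{thmA}
For $\alpha\ge1$, the largest power of $11$ that divides $d_2(n)$ for all $n$ with $8n\equiv1\pmod{11^\alpha}$ is $11^{e(\alpha)}$, where
\[
e(\alpha)=\begin{cases}\alpha/2+1&\text{if }20\mid\alpha,\\ \lceil\alpha/2\rceil&\text{otherwise.}\end{cases}
\]
More generally, on any progression $n\equiv n_0\pmod{11^m}$ the largest such power is $11^{e(\alpha)}$, where $11^\alpha=\gcd(8n_0-1,11^m)$ and $e(0):=0$.
\end{theorem}

The first improvement on \eqref{BSthm} is thus that $11^{11}\mid d_2(n)$ when $8n\equiv1\pmod{11^{20}}$. The second assertion rules out refinements of the kind found for $p(n)$ in \cite{LO,Jam}. We obtain the exact exponent for every listed pair.

\begin{theorem}\label{thmB}
Conjecture 6.1 of \cite{BS} is true. More precisely, let $(c,a)$ be listed and $\alpha\ge1$.
\begin{enumerate}
\item If $c=1$, then $e_{1,a}(\alpha)=\lceil\alpha/2\rceil$.
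\item If $c=5$, then $e_{5,a}(\alpha)=\alpha/2+1$ when $2N(a)\mid\alpha$, and $e_{5,a}(\alpha)=\lceil\alpha/2\rceil$ otherwise. Here $N(a)=1$ for $a\in\{-15,-5,0,10\}$, $N(a)=10$ for $a\in\{-42,37\}$, and in all other cases
\[
\begin{array}{c|ccccc}
a\bmod24&5,14&2,17,20,23&7,9,10,12&6,13&\text{other}\\\hline
N(a)&4&10&61&110&12
\end{array}
\]
\end{enumerate}
\end{theorem}

The lower bound has a version for all $a$. Let $n_\alpha$ be the least nonnegative solution of $24n\equiv c-a\pmod{11^\alpha}$. Call an odd number $\alpha$ a \emph{carry} if $8n_\alpha>(6-c)11^\alpha+c$.

\begin{theorem}\label{thmC}
For every $a\in\Z$, the exponent $e_{c,a}(\alpha)$ is at least the number of carries not exceeding $\alpha$. In particular, infinitely many $a$ satisfy $e_{c,a}(\alpha)\ge\lceil\alpha/2\rceil$ for all $\alpha$, for example $a=c+24-9\cdot11^m$ with $m\ge1$ odd.
\end{theorem}

\subsection{Variation of the weight and difficulty of the proof}

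For series with exponents in $\frac1{24}\Z$, let $U\sum a(n)q^n:=\sum a(11n)q^n$, and let $v$ of a series be the least valuation of its coefficients. Put
\[
L_\alpha:=U^\alpha\bigl(\eta(2\tau)^a\eta(\tau)^{-a-c}\bigr),\qquad\text{so that}\qquad e_{c,a}(\alpha)=v(L_\alpha).
\]
For Theorem \ref{thmC} we expand $L_\alpha$ in negative powers of $E_{10}$, estimate $U$ with the canonical subgroup \cite{Katz}, and use two alternating lattices. This is also the scheme of \cite[Section 3]{Wang}; we prove the explicit version that we need.

Exactness is harder when $c=5$, because one has to follow $U^2/11$ on a space of dimension $4$ or $5$. Modulo $11$ this operator is an affine function of the weight. We need it in weight $-5/2$, and we can describe it in the weights $5/2$, $15/2$ and $25/2$. The outcome is the following recurrence.

\begin{theorem}\label{thmD}
Let $(5,a)$ be listed. Then $v(L_{2\beta-1})=\beta$ for all $\beta\ge1$. The series $g_\beta:=11^{-\beta}L_{2\beta}\bmod 11$, $\beta\ge1$, lie in the reduction of a space of cusp forms of weight $15/2$ and dimension at most $2$. The operator $U^2/11$ on these cusp forms induces an endomorphism $\Lambda$ of the reduction, and with the convention $g_0:=0$ we have
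\[
g_{\beta+1}=-\Lambda g_\beta+3g_{\beta-1}\qquad(\beta\ge1).
\]
\end{theorem}

The recurrence is reversible and starts from $0$, so it returns to $0$ periodically. Each return gives an extra factor of $11$.

\subsection{Outline}

Section \ref{secspaces} constructs the function spaces and gives the basic estimate. In Section \ref{secU} we prove Theorem \ref{thmC} and compute $U$ modulo $11$ and $11^2$. Section \ref{secD} proves Theorem \ref{thmD}, and Section \ref{secinit} computes the initial values needed for Theorems \ref{thmA} and \ref{thmB}. Section \ref{secconc} concerns the range of $a$. The numerical data are collected in Section \ref{secapp}.

\section{The Function Spaces}\label{secspaces}

\subsection{Construction of the spaces}

Let $Vf(\tau):=f(11\tau)$ and $\theta:=q\,d/dq$. Then $U(f\,Vg)=g\,Uf$ and $U\theta=11\theta U$. A bar denotes reduction modulo $11$, where $Vf\equiv f^{11}$ and $VUf\equiv f-\theta^{10}f$. Put
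\[
X:=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8},\qquad Y:=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8},\qquad A:=2E_2(2\tau)-E_2(\tau),\qquad z:=\frac{64Y}X .
\]
The ring of modular forms on $\Gamma_0(2)$ over $\Z_{11}$ is $\Z_{11}[A,Y]$, and $z$ is a Hauptmodul with cusps $z=0,\infty$. We use the classical identities
\[
A^2=X(1+z),\quad \theta z=Az,\quad 3\theta X=(E_2-A)X,\quad E_4=X(1+4z),\quad E_6=AX(1-8z).
\]
Set $H:=(1+4z)(1-8z)$, $R:=(1+z)H$ and $E:=E_{10}=AX^2H$. Modulo $11$,
\[
E\equiv1,\qquad E_2\equiv E_{12}\equiv X^3B,\qquad B:=1-z+4z^2+9z^3.
\]
The roots of $R$ modulo $11$ are $7,8,10$, and none is a root of $B$.

A \emph{type} is a pair $t=(r,s)$ of integers with $3\mid r+s$. It determines the eta quotient $\Phi_t:=Y^{r/24}X^{s/24}$ of weight $w_t:=(r+s)/6$. For $w\in w_t+2\Z$, let $M_w(t)$ be the part of weight $w$ of $\Phi_t\Z_{11}[A,Y]$. We write
\[
\br P_w:=(Y/X)^{r/24}X^{w/4}P(z),
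\]
where $r$ is taken from the type under discussion. If $w-w_t=4d$, then $M_w(t)=\{\br P_w:\deg P\le d\}$ and $M_{w+2}(t)=AM_w(t)$.

The space $\M_w(t):=M_w(t)/11M_w(t)$ embeds in the $q$-series over $\F_{11}$, and its subspace $\M_{w-10}(t)$ consists of the multiples of $E$. The Serre derivative $\vartheta=\theta-\frac w{12}E_2$ maps $M_w(t)$ to $M_{w+2}(t)$, so
\begin{equation}\label{theta}
\theta g=E\,\vartheta g+\tfrac w{12}E_{12}\,g\in\M_{w+12}(t)\qquad(g\in\M_w(t)).
\end{equation}

Let $\delta(r)\in\{0,\dots,10\}$ be the digit for which $r':=(r+24\delta(r))/11$ is an integer, and put $t':=(r',s')$. Then
\begin{equation}\label{succ}
\Phi_{t'}^{11}=Y^{\delta(r)}X^{\delta(s)}\Phi_t .
\end{equation}
Since $E$ is squarefree and prime to $XY$ in $\F_{11}[A,Y]$, and $Vg\equiv g^{11}$, we have
\begin{equation}\label{filt}
g\in\M_w(t'),\quad Vg\in\M_{11w-10}(t)\quad\Longrightarrow\quad g\in\M_{w-10}(t').
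\end{equation}

Now $L_0=\Phi_{t_0}$ with $t_0:=(a-c,-a-2c)$, of weight $k_0:=-c/2$. Define $t_\alpha=(r_\alpha,s_\alpha)$ by $t_{\alpha+1}:=t_\alpha'$. We write $\Phi_\alpha$, $w_\alpha$, $\delta_\alpha$ for $\Phi_{t_\alpha}$, $w_{t_\alpha}$, $\delta(r_\alpha)$.

\begin{lemma}\label{types}
If $\alpha$ is even, then $w_\alpha\equiv k_0\pmod4$. If $\alpha$ is odd, then $w_\alpha=k_0+7$ when $\alpha$ is a carry, and $w_\alpha=k_0+3$ otherwise. For a listed pair, every odd $\alpha$ is a carry, and $t_{\alpha+2}=t_\alpha\in[1,24]^2$ for $\alpha\ge1$.
\end{lemma}

\begin{proof}
We have $11^\alpha r_\alpha=r_0+24n_\alpha$ and $11^\alpha s_\alpha=s_0+24n_\alpha'$ with $0\le n_\alpha'<11^\alpha$. Hence $11^\alpha w_\alpha=k_0+4(n_\alpha+n_\alpha')$, which settles even $\alpha$. For odd $\alpha$, the sum $n_\alpha+n_\alpha'$ is congruent modulo $11^\alpha$ to the integer $\nu=((6-c)11^\alpha+c)/8$. It equals $\nu+11^\alpha$ if $n_\alpha>\nu$, and $\nu$ otherwise. This gives $w_\alpha$.

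The conditions on $a$ modulo $11$ in the definition of a listed pair say that $1$ is a carry: $\delta_0\ge3$ if $c=5$, and $\delta_0\ge8$ if $c=1$. The bounds on $a$ then give $3\le r_1\le24$, $r_1+s_1=27$ in the first case, and $15\le r_1\le24$, $r_1+s_1=39$ in the second. Finally, $r\mapsto r'$ preserves $[1,24]$ and $r'\equiv11r\pmod{24}$, so it is an involution on that interval.
\end{proof}

\subsection{Katz expansions}

View $\mathrm X_0(2)$ as the $z$-line over $\mathbb C_{11}$. The supersingular discs are the three residue discs around the roots of $R$. On them we measure forms by $|X|=|Y|=1$ and $|A|=|1+z|^{1/2}$. For rational $0<\rho<11/12$, let $Z(\rho)$ be the complement of the three open discs where $|E|<11^{-\rho}$. We use the following facts about the canonical subgroup \cite[Chapter 3]{Katz}.
\begin{itemize}
\item The covering $\mathrm X_0(22)\to\mathrm X_0(2)$ has a section over $Z(\rho)$ which preserves $q$-expansions and takes the two cusps to $[\infty]$ and $[\frac1{11}]$.
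\item For $\rho<1/12$, the map $\varphi:z(\tau)\mapsto z(11\tau)$ is finite of degree $11$ from $Z(\rho)$ onto $Z(11\rho)$. It is totally ramified at both cusps, reduces to $z\mapsto z^{11}$, and satisfies $|E(\varphi x)|=|E(x)|^{11}$. On functions, $U=\frac1{11}\mathrm{Tr}_\varphi$.
\end{itemize}

\begin{lemma}\label{unit}
Let $u$ be an invertible analytic function on $Z(\rho)$ with expansion in $1+11q\Z_{11}[[q]]$. Then $u^\mu$ is analytic and of absolute value $1$ on $Z(\rho)$ for all $\mu\in\frac1{24}\Z$.
\end{lemma}

\begin{proof}
Any invertible function on $Z(\rho)$ has the form $\gamma(1+h)\prod(z-z_i)^{m_i}$, where the $z_i$ are the roots of $R$ and $|h|<1$. Reducing the expansion at $z=0$ gives $m_i=0$ and $|\gamma-1|<1$. So $|u-1|<1$, and the binomial series converges.
\end{proof}

For $g\in M_w(t)$ and $k\equiv w\pmod5$, put $g^{[k]}:=gE^{(k-w)/10}$. This has weight $k$ and is congruent to $g$ modulo $11$. Fix $t$, $k$ and a class of weights $w$ modulo $10$. Choose $m\in\Z$ with $w_t+2m$ in this class, and put $\Omega:=(\Phi_tA^m)^{[k]}$. We call a series $f$ over $\Q_{11}$ \emph{$\rho$-overconvergent} if $f/\Omega$ is analytic on $Z(\rho)$. We let $\|f\|_\rho$ be the supremum of $|\Omega|\,|f/\Omega|$ on the three circles $|E|=11^{-\rho}$. Choose complements $M_w(t)=EM_{w-10}(t)\oplus C_w$.

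\begin{lemma}\label{katz}
A $\rho$-overconvergent $f$ has a unique expansion $\sum_wb_w^{[k]}$ with $b_w\in C_w\otimes\Q$ tending to $0$, and
\[
v(f)=\min_w v(b_w),\qquad -\log_{11}\|f\|_\rho=\min_w\Bigl(v(b_w)-\rho\,\frac{w-k}{10}\Bigr).
\]
\end{lemma}

\begin{proof}
The finite sums $\sum b_w^{[k]}/\Omega$ are the rational functions with poles only at the roots of $R$. These are dense in the analytic functions on $Z(\rho)$, so it suffices to prove the formulas for finite sums. The first holds because the $\overline C_w$ are linearly independent. If $b\in C_w$ and $v(b)=0$, then $E\nmid\bar b$, so $|b|=1$ throughout at least one supersingular disc. This proves the second formula for a single term. On each circle, the terms that attain their norm there are dominated by distinct powers of the local coordinate. Hence they cannot cancel.
\end{proof}

\begin{theorem}\label{est}
Let $g\in M_w(t)$ and $k\equiv w\pmod 5$. Then
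\[
Ug^{[k]}=\sum_{w'\equiv11w\ (\mathrm{mod}\ 10)}b_{w'}^{[k]},\qquad b_{w'}\in M_{w'}(t'),\qquad v(b_{w'})\ge\frac{11w'-w}{120}-1.
\]
\end{theorem}

\begin{proof}
Let $\rho<1/12$, and form $\Omega$ for the type $t'$ and the class of $11w$. Then $Ug^{[k]}=\Omega\,U(\phi u)$ with
\[
\phi:=\frac{g^{[k]}E^k}{\Omega^{11}},\qquad u:=\frac{\Omega^{11}}{E^k\,V\Omega}.
\]
If $h\in\{X,Y,A,E\}$ has weight $\kappa$, then $h^{11}/(E^\kappa Vh)$ is a modular function on $\Gamma_0(22)$ to which Lemma \ref{unit} applies. Thus $u$ is analytic and $|u|=1$ on $Z(\rho)$.

By \eqref{succ}, $\phi=(g/\Phi_t)Y^{-\delta(r)}X^{-\delta(s)}A^{-11m}E^n$ with $n\in\frac12\Z$. Since the total weight is $0$ and the other factors have even weight, $n\in\Z$. So $\phi$ is a rational function whose only poles on $Z(\rho)$ are at the cusps, of order at most $10$. The trace removes such poles, and $Ug^{[k]}$ is $11\rho$-overconvergent.

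The map $\varphi$ preserves each supersingular disc, and on each of them $|A|$ equals $|E|$ or $1$. Therefore $|\Omega(\varphi x)|=|\Omega(x)|^{11}$, and
\[
-\log_{11}\|Ug^{[k]}\|_{11\rho}\ge\rho\Bigl(\frac{k-w}{10}+k\Bigr)-1.
\]
Lemma \ref{katz} gives $v(b_{w'})\ge0$ and $v(b_{w'})\ge\rho(11w'-w)/10-1$. Now let $\rho\to1/12$.
\end{proof}

\section{Action of the $U$ Operator}\label{secU}

\subsection{Two lattices}

For $k\equiv k_0\pmod5$ define
\[
\W_\alpha^{[k]}:=\begin{cases}
\bigl\{\sum_{i\ge0}11^{\lceil i/2\rceil}h_i^{[k]}:h_i\in M_{k_0+10+10i}(t_\alpha)\bigr\}&\text{for even }\alpha,\\[3pt]
\bigl\{\sum_{i\ge0}11^{\lfloor i/3\rfloor}h_i^{[k]}:h_i\in M_{k_0+15+10i}(t_\alpha)\bigr\}&\text{for odd }\alpha.
\end{cases}
\]

\begin{theorem}\label{lattice}
We have $U\W_\alpha^{[k]}\subseteq\W_{\alpha+1}^{[k]}$. If $\alpha+1$ is a carry, then
\[
\tfrac1{11}U\W_\alpha^{[k]}\subseteq M_{k_0+25}(t_{\alpha+1})^{[k]}+11\W_{\alpha+1}^{[k]}\subseteq\W_{\alpha+1}^{[k]}.
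\]
\end{theorem}

\begin{proof}
We use Theorem \ref{est} and $k_0\ge-5/2$ to bound the contribution of the term of index $i$ to the term of index $j$. Contributions with $j\le0$ are integral, and can be moved to $j=0$ by multiplying by powers of $E$. If $\alpha$ is odd and $j\ge1$, the valuation is at least
\[
\Bigl\lfloor\frac i3\Bigr\rfloor+\frac{11j-i-5}{12}\ge\frac{11j-7}{12}>\frac{j-1}2,
\]
hence at least $\lceil j/2\rceil$. If $\alpha$ is even, it is at least
\[
\Bigl\lceil\frac i2\Bigr\rceil+\frac{11j-i+1}{12}\ge\frac{11j+1}{12}.
\]
This exceeds $j/3$ for $j\ge0$, and exceeds $j/3+1$ for $j\ge2$. If $\alpha+1$ is a carry, there are no terms with $j<0$, because $w_{\alpha+1}=k_0+7>k_0+5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $L_0=(EL_0)^{[k_0]}\in\W_0^{[k_0]}$, the bound follows from Theorem \ref{lattice}. For $a=c+24-9\cdot11^m$ we have $n_\alpha=11^\alpha-1$ when $\alpha\le m$, and $t_m$ is $(15,12)$ or $(15,24)$. The types have period $2$ from there on, so every odd $\alpha$ is a carry.
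\end{proof}

By Lemma \ref{types}, this proves the conjecture of \cite{BS}.

\subsection{Explicit formulas}

Put $\Pi_\delta\sum c_nz^n:=\sum c_{11n+\delta}z^n$ and $K_n:=(1+z)^{(n-1)/2}H^n$.

\begin{lemma}\label{cartier}
Let $w=11w'+2-10n$ with $2w',n\in\Z$, and let $\delta=\delta(r)$. For $P\in\F_{11}[z]$,
\[
U\br P_w\equiv9^\delta A\,\br{\Pi_\delta(K_nP)}_{w'}\pmod{11},
\]
where the left bracket is formed with $r$ and the right one with $r'$.
\end{lemma}

\begin{proof}
The congruence $E\equiv1$ says that $X^{-5/2}\equiv(1+z)^{1/2}H$. Hence $\br P_w\equiv\br1_{w'}^{11}\cdot64^\delta Az^{-\delta}K_nP$, and the first factor passes through $U$ as $\br1_{w'}$. Now $A\,dq/q=dz/z$. The Cartier operator sends $\sum c_nx^n\,dx/x$ to $\sum c_{11n}x^n\,dx/x$ for every uniformizer $x$ of $\F_{11}((q))$. Comparing $x=q$ with $x=z$ gives the formula.
\end{proof}

For $1\le n\le10$, let $Q_n\in\F_{11}[z]$ be the polynomial of degree at most $2$ with $nz^nQ_n\equiv B\pmod R$. Put $\omega:=k_0+3$. Let $\alpha+1$ be a carry, and write $t=t_\alpha$, $\delta=\delta_\alpha$. Comparing weights in \eqref{succ} gives $(11\omega-w_\alpha)/4=\delta+\delta(s_\alpha)-11$. So every element of $M_{11\omega+2}(t)$ has the form
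\[
g=A\br P_{11\omega},\qquad P=\sum_{i<\delta}c_iz^i.
\]
To $g$ we attach $G:=\br{\sum_ic_iz^i/(i-\delta)}_{11\omega}\in\M_{11\omega}(t)$.

\begin{lemma}\label{bock}
For $j\in\frac12\Z$, the series $U(gE^{-j})$ is divisible by $11$, and modulo $11$
\[
\tfrac1{11}U(gE^{-j})\equiv(\theta-jE_2)UG+(j-\omega)U(E_2G),\qquad
U(E_2G)=-9^\delta\Bigl\langle\sum_ic_iQ_{\delta-i}\Bigr\rangle_{\omega+12}.
\]
Moreover $UG\in\M_{\omega+10}(t')$, and $UG=0$ if $H$ divides $P$.
\end{lemma}

\begin{proof}
We have $\theta\br{z^i}_w=\bigl((\frac r{24}+i-\frac w{12})A+\frac w{12}E_2\bigr)\br{z^i}_w$. Lift $G$ by replacing $i-\delta$ with the congruent unit $\frac r{24}+i-\frac{11\omega}{12}$. Then
\[
gE^{-j}=\theta(GE^{-j})-\tfrac{11\omega}{12}E_2GE^{-j}+jGE^{-j-1}\theta E .
\]
From $E=1-264\sum\sigma_9(n)q^n$ we get $\theta E/11\equiv E_2-VE_2$. Applying $U/11$ proves the first formula.

For the second, apply Lemma \ref{cartier} with $n=10$, where $K_{10}=((1+z)^{1/2}H)^{11}/R$. It gives
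\[
U\br S_{11\omega+12}=9^\delta\br{R\,\Pi_\delta(S/R)}_{\omega+12}.
\]
The roots of $R$ are distinct and lie in $\F_{11}^\times$. If $\deg S\le\delta+2$, partial fractions therefore show that $R\,\Pi_\delta(S/R)$ is the residue of $z^{-\delta}S$ modulo $R$. Now take $S=Bz^i$ with $i<\delta$.

Theorem \ref{est} gives $UG\in\M_{\omega+10}(t')$. If $H\mid P$, then $\theta G=\bar g\in\M_{11\omega-8}(t)$, so $VUG=G-\theta^9\bar g\in\M_{11\omega+100}(t)$. By \eqref{filt}, $UG\in\M_\omega(t')=0$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{secD}

Let $(5,a)$ be listed, and write $M_w:=M_w(t_1)$ and $M_w':=M_w(t_2)$. By Lemma \ref{types}, $w_1=9/2$ and $w_2\in\{11/2,3/2\}$. Thus
\[
\dim\M_{25/2}=3,\qquad d:=\dim\M'_{15/2}=\dim\M'_{11/2}=\tfrac14\bigl(\tfrac{19}2-w_2\bigr)\in\{1,2\}.
\]
By Theorem \ref{lattice}, $U$ maps $\M_{45/2}$ to $\M'_{15/2}$, and for $k\in\frac52+5\Z$ there are well defined maps
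\[
\mathcal D:\M'_{15/2}\to\M_{45/2},\ \ \bar g\mapsto\overline{Ug/11},\qquad\quad
T_k:\M_{45/2}\to\M_{45/2},\ \ \bar f\mapsto\overline{U^2f^{[k]}/11}.
\]
The operator in Theorem \ref{thmD} is $\Lambda=U\mathcal D$. The same theorem shows that $U^2/11$ maps $\W_1^{[k]}$ into
\[
\mathcal V^{[k]}:=M_{45/2}^{[k]}+11\W_1^{[k]},
\]
and that $\overline{U^2f/11}=T_k\bar f$ for every $f\in\mathcal V^{[k]}$. Since $E^{1/2}+E^{-1/2}\equiv2\pmod{11^2}$, we have
\begin{equation}\label{affine}
T_{k-5}+T_{k+5}=2T_k .
\end{equation}
Let $\mathcal S:=\M_{25/2}+E_2\,U\M'_{11/2}$. This is a subspace of $\M_{45/2}$ of dimension at most $d+3$.

\begin{lemma}\label{w25}
Every $T_k$ has image in $\mathcal S$, and $T_{25/2}$ has image in $\M_{25/2}$.
\end{lemma}

\begin{proof}
Let $f\in M_{45/2}$. Since $Uf^{[k]}\in\W_2^{[k]}$, it is congruent modulo $11^2$ to $g^{[k]}+11h^{[k]}$ with $g\in M'_{15/2}$ and $h\in M'_{55/2}$. Theorem \ref{est} gives $U\bar h\in\M_{25/2}$. Apply Lemma \ref{bock} to $g$ with $\omega=\frac12$ and $j=(\frac{15}2-k)/10$. In weight $21/2$ we have $\vartheta\equiv\theta+\frac12E_2$. Both $\vartheta UG$ and $U(E_2G)$ lie in $\M_{25/2}$, so
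\[
T_k\bar f\in-\bigl(j+\tfrac12\bigr)E_2\,UG+\M_{25/2}.
\]
For $k=25/2$ we have $j=-1/2$.
\end{proof}

The next two lemmas use forms on $\Gamma_0(22)$. Let $\chi:=(\frac{\cdot}{11})$, let $W:=\mat{11}{5}{22}{11}$, and normalize the slash operator by the determinant. The form $\mathcal H:=\eta^{11}/V\eta\equiv1\pmod{11}$ has weight $5$ and character $\chi$. By \eqref{succ}, the quotients $\Phi_1/V\Phi_2$ and $\Phi_2/V\Phi_1$ are therefore weakly holomorphic forms of odd weight and character $\chi$ on $\Gamma_0(22)$.

Suppose that $f$ and $g$ are level $2$ forms of weights $w$ and $w'$ with eta quotient multipliers, and that $w+w'\in\Z$. Raising to the $24$th power shows that
\begin{equation}\label{Wact}
(f\,Vg)|W=\zeta\,11^{(w-w')/2}\,g\,Vf
\end{equation}
for a root of unity $\zeta$. If $\xi$ is weakly holomorphic on $\Gamma_0(22)$, of even weight $\kappa$ and trivial character, then
\begin{equation}\label{trace}
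U\xi+11^{\kappa/2-1}\xi|W\quad\text{is a weakly holomorphic form on }\Gamma_0(2).
\end{equation}
This is the trace formula of \cite[Lemma 7]{AL}. We first use it in the manner of Serre \cite{Serre}.

\begin{lemma}\label{w15}
$T_{15/2}=\mathcal DU$.
\end{lemma}

\begin{proof}
Let $f\in M_{45/2}$, and put $\tilde f:=f\mathcal H^{-3}=f^{[15/2]}(\mathcal H^2/E)^{-3/2}$. By Lemmas \ref{unit} and \ref{katz} with $\rho=2/3$, the component of $\tilde f$ of weight $25/2+10i$ has valuation at least $\frac23(i-1)$. This exceeds $\lfloor i/3\rfloor$ for $i\ge2$. Hence $\tilde f\in\mathcal V^{[15/2]}$ and $T_{15/2}\bar f=\overline{U^2\tilde f/11}$.

The form $\xi:=\tilde f/V\Phi_2$ has trivial character and weight $\kappa=\frac{15}2-w_2=4d-2$. By \eqref{Wact}, the second term of \eqref{trace} has valuation at least
\[
\Bigl(\frac\kappa2-1\Bigr)+\frac{45}4-9+\frac{w_2}2=5 .
\]
Thus $U\xi\equiv AX^{d-1}P(z)\pmod{11^2}$ for a Laurent polynomial $P$. On the other hand, $U\tilde f=\Phi_2U\xi$ lies in $\W_2^{[15/2]}$, so modulo $11^2$ it lies in $E^{-2}M'_{55/2}$. This says that $(1+z)H^2P$ is congruent to a polynomial of degree at most $d+4$. The extreme coefficients of $(1+z)H^2$ are units, so $P$ is congruent to a polynomial of degree at most $d-1$.

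Hence $U\tilde f\equiv g\pmod{11^2}$ for some $g\in M'_{15/2}$. Then $\bar g=U\bar f$ and $\overline{U^2\tilde f/11}=\mathcal D\bar g$.
\end{proof}

In weight $5/2$ every cusp form with our multiplier is new at $11$. The next lemma is modelled on Kohnen's theory of newforms \cite{Kohnen}. We prove it directly, by a Gauss sum calculation of the kind used in \cite{ALi}.

\begin{lemma}\label{w5}
The restriction $J$ of $T_{5/2}$ to $\mathcal S$ satisfies $J^2=1$ and $UJ\M_{25/2}=0$. There is a sign $\epsilon$ such that $J$ multiplies the coefficient of $q^n$ by $\epsilon\chi(n)$ whenever $v(n)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of cusp forms of weight $5/2$ on $\Gamma_0(22)$ with the multiplier of $\Phi_1$. The group has index $36$, genus $2$ and no elliptic points. The least positive orders that the multiplier allows at the four cusps are $r_1/24$, $s_1/24$, $r_2/24$, $s_2/24$. So $f\mapsto fA/\Phi_1$ identifies $\mathcal C$ with the Riemann--Roch space of a divisor defined over $\Q$, of degree $\frac{15}2-\frac14(w_1+w_2)=d+4$. Hence $\mathcal C$ has a basis of $d+3$ forms with rational coefficients.

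For $f\in\mathcal C$, the form $\psi:=f/V\Phi_2$ has odd weight $\kappa=\frac52-w_2$ and character $\chi$. We first claim that $f=0$ if all its exponents are divisible by $11$. In that case $\psi(\tau/11)$ is invariant in weight $\kappa$ under $\mat1101$ and $\mat1021$. The group they generate contains $-I$, and $\kappa$ is odd. This proves the claim.

Next put $\xi:=(\Phi_2/V\Phi_1)U\psi=Uf/V\Phi_1$. It has weight $-2$ and trivial character, and $U^2f=\Phi_1U\xi$. The functions $\mathrm{Im}(\tau)^{5/4}|U^if|$ are bounded. Hence $U^2f\in\mathcal C$, and by \eqref{Wact} also $\Phi_1\cdot(\xi|W)\in\mathcal C$. So the form \eqref{trace} becomes a cusp form on multiplication by $\Phi_1$. Since $r_1,s_1\le24$, it is holomorphic at both cusps of $\Gamma_0(2)$. Its weight is negative, so it vanishes. Therefore, for a root of unity $\zeta$,
\begin{equation}\label{new}
U^2f=\zeta\,11^{(w_1+w_2)/2-2}\,V\Phi_2\cdot\bigl((U\psi)|W\bigr).
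\end{equation}
Write $U\psi=11^{\kappa/2-1}\sum_{j=0}^{10}\psi|\mat1j0{11}$. For $j\ne5$ choose $j'$ with $(1+2j)j'\equiv5\pmod{11}$. Then
\[
\mat1j0{11}W=\mat{1+2j}{*}{22}{11-2j'}\mat{11}{j'}0{11},\qquad
\mat150{11}W=\mat{11}{60}{22}{121}\mat{11}001 .
\]
The first factors on the right lie in $\Gamma_0(22)$ and $\Gamma_0(22)W$ respectively. So the term $j=5$ is a series in $q^{11}$. The other terms add up to $\sum_{j'}\chi(-2j')\psi(\tau+j'/11)$, which is $\pm\sqrt{-11}$ times the twist of $\psi$ by $\chi$. The total power of $11$ in \eqref{new} is
\[
\tfrac12(w_1+w_2)-2+\tfrac\kappa2-1+\tfrac12=1.
\]
Thus, when $v(n)=0$, the operator $U^2/11$ multiplies the coefficient of $q^n$ in $f$ by $\epsilon\chi(n)$, where $|\epsilon|=1$ and $\epsilon$ does not depend on $f$. Taking $f\neq0$ with rational coefficients gives $\epsilon=\pm1$. The claim above, applied to $(U^2/11)^2f-f$, now shows that $(U^2/11)^2=1$ on $\mathcal C$.

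Take coefficients in $\Q_{11}$. The elements of $\mathcal C$ are $\frac12$-overconvergent, with $\Omega=\Phi_1/A$. By Lemma \ref{katz}, $\mathcal C_0:=\mathcal C\cap\W_1^{[5/2]}$ is a lattice of rank $d+3$. Each $f\in\mathcal C_0$ equals $(U^2/11)^2f$, so $f\in\mathcal V^{[5/2]}$ and $\bar f\in\mathcal S$. If $\bar f=0$, it follows that $f\in11\W_1^{[5/2]}$, that is, $f\in11\mathcal C_0$. So the reduction of $\mathcal C_0$ has dimension $d+3$ and equals $\mathcal S$. This proves $J^2=1$ and the statement on coefficients.

Finally let $f\in\M_{25/2}$. Then $UJf\in\M'_{15/2}$, and $VUJf=Jf-\epsilon\theta^5f\in\M_{145/2}$. By \eqref{filt}, $UJf\in\M'_{-5/2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We work on $\mathcal S$ and put $T:=T_{-5/2}$. By \eqref{affine} and Lemma \ref{w15},
\begin{equation}\label{T}
T=2J-\mathcal DU,\qquad T_{25/2}=2\mathcal DU-J.
\end{equation}
Lemmas \ref{w25} and \ref{w5} give $UJT_{25/2}=0$, that is, $2UJ\mathcal DU=U$. Consequently
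\begin{equation}\label{two}
UT=2UJ-\Lambda U,\qquad 2UJT=3U.
\end{equation}
If $Tf=0$, then $Uf=0$ by \eqref{two}, so $Jf=0$ by \eqref{T}, and $f=0$. Thus $T$ is injective.

Let $f_\beta$ be the reduction of $11^{-\beta}L_{2\beta-1}\in\mathcal V^{[-5/2]}$. Then $f_{\beta+1}=Tf_\beta$ and $g_\beta=Uf_\beta$. Since $L_0=A\br H_{11/2}E^{-1}$, Lemma \ref{bock} gives
\begin{equation}\label{f1}
f_1=5\cdot9^{\delta_0}\br{I_{\delta_0}}_{25/2},\qquad I_n:=Q_n-4Q_{n-1}+Q_{n-2}.
\end{equation}
The $I_n$ are nonzero (Section \ref{secapp}). Hence every $f_\beta$ is nonzero, which means $v(L_{2\beta-1})=\beta$.

By \eqref{two}, $g_{\beta+1}=2UJf_\beta-\Lambda g_\beta$, and $2UJf_\beta=3g_{\beta-1}$ for $\beta\ge2$. For $\beta=1$ we have $UJf_1=0$, because $f_1\in\M_{25/2}$.
\end{proof}

\section{Initial Values and Proof of Theorems \ref{thmA} and \ref{thmB}}\label{secinit}

We write $[c_0,c_1,\dots]$ for $c_0+c_1z+\cdots\in\F_{11}[z]$. The substitution $a\mapsto-c-a$ preserves listed pairs and interchanges $r_\alpha$ and $s_\alpha$. Modulo $11$ the polynomials $1+z$ and $H$ are palindromic, and $Q_{11-n}$ is the reversal of $Q_n$. So, up to units, the substitution only reverses the coefficient lists below, and it suffices to treat half of the cases.

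\begin{proof}[Proof of Theorem \ref{thmB}(1)]
The series $11^{-\beta}L_{2\beta}$ lies in $\W_{2\beta}^{[-1/2]}$. Modulo $11^2$ it is $g^{[-1/2]}+11h^{[-1/2]}$, where $g=A\br{P_\beta}_{15/2}$, $h\in M_{59/2}(t_{2\beta})$ and $P_0=H$. Apply Lemma \ref{bock}, with $\omega=5/2$ and $j=3$, to $h$ and to $gE^2=A\br{(1+z)H^2P_\beta}_{55/2}$. Then apply Lemma \ref{cartier} with $n=7$. As $(1+z)H^2\equiv[1,4,-1,-1,4,1]$, we find that $P_{\beta+1}$ is, up to a unit, the image of $P_\beta$ under the linear map
\begin{equation}\label{c1map}
z^i\longmapsto\Pi_{\delta_{2\beta+1}}\bigl(K_7Q^*_{\delta_{2\beta}-i}\bigr),\qquad
Q_n^*:=Q_n+4Q_{n-1}-Q_{n-2}-Q_{n-3}+4Q_{n-4}+Q_{n-5}.
\end{equation}
This map is the same for all $\beta\ge1$. We may assume $15\le r_1\le19$. The values are as follows, where a dash marks a value of $a=1+11r_1-24\delta_0$ that is not listed.
\[
\begin{array}{ccc|l|ccc}
r_1&\delta_1&\delta_2&\text{images of the basis }(\beta\ge1)&P_1\ (\delta_0=8)&P_1\ (\delta_0=9)&P_1\ (\delta_0=10)\\\hline
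15&9&6&[4]&[9]&-&-\\
16&3&7&[7,3],\ [7,10]&[4,7]&-&-\\
17&8&7&[8,5],\ [7,7]&[5,2]&[8,3]&-\\
18&2&8&[7,0],\ [0,7]&[4,7]&[10,1]&-\\
19&7&8&[4,10],\ [9,3]&[0,5]&[10,5]&[1,3]
\end{array}
\]
The determinants are $4,5,10,5,10$, and $P_1\ne0$. So $v(L_{2\beta})=\beta$ for all $\beta$. Since $\beta\le v(L_{2\beta-1})\le v(L_{2\beta})$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Theorem \ref{thmD} settles odd $\alpha$. As $v(L_\alpha)$ is nondecreasing, it also shows that $v(L_{2\beta})$ is $\beta+1$ if $g_\beta=0$, and $\beta$ otherwise. It remains to show that $g_\beta=0$ exactly when $N(a)\mid\beta$.

Since $24(\delta_1+\delta_2)=10(r_1+r_2)$, we have $9^{\delta_1+\delta_2}\equiv1$. Lemma \ref{bock} with $j=0$, formula \eqref{f1}, and Lemma \ref{cartier} with $n=5$ give
\begin{equation}\label{data}
\Lambda\bigl(A\br{z^i}_{11/2}\bigr)=6A\br{\Pi_{\delta_1}(K_5Q_{\delta_2-i})}_{11/2},\qquad
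g_1=5\cdot9^{\delta_0+\delta_1}A\br{\Pi_{\delta_1}(K_5I_{\delta_0})}_{11/2}.
\end{equation}
We may assume $r_2<s_2$. Note that $r_2\equiv a-5\pmod{24}$, and that $r_2\ne11$ because $r_1\ge3$. The matrices of $\Lambda$, with images as columns, are as follows.
\[
\begin{array}{c|ccccccccccc}
r_2&1&2&3&4&9&10&12&13&14&15&16\\\hline
\delta_1&0&0&1&1&4&4&5&5&6&6&7\\
\delta_2&5&10&4&9&1&6&5&10&4&9&3\\
\Lambda&\mat3857&\mat4533&\mat9388&\mat7358&4&3&6&8&8&5&8
\end{array}
\]
By \eqref{data}, $g_1=0$ exactly when $(\delta_0,\delta_1)$ is $(10,1)$, $(5,6)$ or $(8,5)$, that is, when $a\equiv-15,-5,-55\pmod{121}$. The listed values are $-15$ and $-5$, with mirror images $10$ and $0$. For these every $g_\beta$ vanishes, so $N=1$.

Otherwise let $\lambda$ be the class of $\Lambda$ in $\F_{11}[\Lambda]/\mathrm{Ann}(g_1)$, and adjoin the roots $x_\pm$ of $x^2+\lambda x-3$. The discriminant $\lambda^2+1$ is a unit in every case, and
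\[
g_\beta=\frac{x_+^\beta-x_-^\beta}{x_+-x_-}\,g_1 .
\]
So $N$ is the order of $\mu:=x_+/x_-$, which satisfies $\mu+\mu^{-1}=7\lambda^2-2$. This order is $4$ for $\lambda=\pm4$, it is $10$ for $\lambda=\pm5$, and it is $12$ for $\lambda=\pm1,\pm3$. This settles $r_2\ge9$.

For $r_2=3$ the eigenvalues are $-1$ and $-4$, and the eigenvector for $-4$ is $[1,3]$. By \eqref{data}, $g_1$ is never a nonzero multiple of it. So $N=12$.

For $r_2=2,4$ we have $\lambda^2\pm4\lambda-3=0$, so $\lambda$ generates $\F_{121}$. The norm of $\lambda^2+1$ is $10$, a nonsquare. Hence $x_\pm$ are distinct and conjugate over $\F_{121}$. Then $\mu=x_-^{120}$ and $\mu^{61}=(x_+x_-)^{60}=1$, so $N=61$.

For $r_2=1$ the matrix is a Jordan block with eigenvalue $5$ and eigenvector $[1,3]$. By \eqref{data}, $g_1$ is an eigenvector only for $\delta_0=7$. This is $a=-42$, with mirror image $37$, and there $N=10$. Otherwise $\lambda=5+\varepsilon$ with $\varepsilon\ne0$ and $\varepsilon^2=0$. Then $\mu\in\F_{11}[\varepsilon]$ is not in $\F_{11}$, and it has order $10$ modulo $\varepsilon$. So $N=110$.
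\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is the case $a=2$ of Theorem \ref{thmB}(2). We record this case explicitly. Here $t_1=(15,12)$, $t_2=(21,12)$ and $(\delta_0,\delta_1,\delta_2)=(7,9,6)$. The space $M'_{15/2}$ is spanned by
\[
g:=A\,\eta(\tau)\eta(2\tau)^{10}=q^{7/8}(1+23q+\cdots).
\]
By \eqref{data}, $\Lambda=6$ and $g_1=4\bar g$. The roots of $x^2+6x-3$ are $9$ and $7$, so for $\beta\ge1$
\[
\sum_{n\ge0}d_2\Bigl(11^{2\beta}n+\frac{7\cdot11^{2\beta}+1}8\Bigr)q^n\equiv2(9^\beta-7^\beta)\,11^\beta A\,(q;q)_\infty(q^2;q^2)_\infty^{10}\pmod{11^{\beta+1}}.
\]
The ratio $9/7\equiv6$ is a primitive root modulo $11$.

For the second assertion we may assume $\alpha<m$. Put $f:=11^{-e(\alpha)}L_\alpha$. We apply the following result \cite[Corollary 1.6]{Raum} to $f(8\tau)$. Let a weakly holomorphic form on some $\Gamma_0(N)$ have the theta multiplier times a Dirichlet character. If its coefficients vanish modulo a prime on $M\Z+b$, then they do so on $M\Z+u^2b$ for all $u$ prime to $M$. It is therefore enough to show that $\bar f$ has a nonzero coefficient at an exponent with $\chi=1$, and another at an exponent with $\chi=-1$.

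For $\alpha=0$, use $d_2(0)=1$ and $d_2(3)=126$. For even $\alpha$ with $20\nmid\alpha$, use the two displayed coefficients of $g$.

Let $\alpha=2\beta>0$ be divisible by $20$. Then $11f\in U\mathcal V^{[-5/2]}$, so $\bar f\in\M'_{35/2}$ by Theorems \ref{est} and \ref{lattice}. Also $\bar f\notin\M'_{15/2}$, because $U\bar f=f_{\beta+1}\ne0$. As $35/2\equiv1\pmod{11}$, six applications of \eqref{theta} show that $\theta^6\bar f\in\M'_{35/2+72}$ is not divisible by $E$. Hence $\theta^6\bar f\ne\pm\theta\bar f$, as required.

Finally let $\alpha=2\beta-1$, so that $\bar f=f_\beta$. Formula \eqref{f1}, Lemma \ref{bock}, and Lemma \ref{cartier} with $n=9$ give
\begin{align*}
f_1&=\br{10+8z+2z^2}_{25/2}=q^{5/8}(10+8q+10q^2+\cdots),\\
\mathcal D\bar g&=\theta\bigl(A\br{9+z}_{17/2}\bigr)-\br{Q_6}_{25/2}=q^{5/8}(0+5q+2q^2+\cdots).
\end{align*}
The values of $\chi$ at these three exponents are $-1,1,1$. By \eqref{T}, $f_{\beta+1}-2Jf_\beta$ is a multiple of $\mathcal D\bar g$. By Lemma \ref{w5}, the first coefficient of $f_\beta$ is therefore $\pm2^{\beta-1}$. The next two form the vector $\pm2^{\beta-1}(8,10)$ plus a multiple of $(5,2)$. This is nonzero, since $(8,10)$ and $(5,2)$ are independent.
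\end{proof}

\section{Conclusion}\label{secconc}

The bounds on $a$ in the conjecture of \cite{BS} cannot be dropped. For $(c,a)=(5,40)$ and $(1,36)$ the condition modulo $11$ holds, and $(\delta_0,\delta_1,\delta_2)=(10,4,0)$. The calculation of $L_2/11$ in Section \ref{secinit} uses only that $1$ is a carry. It shows that the leading coefficient is a unit times the constant term of $\Pi_4(K_5I_{10})$ in the first case, and of $\Pi_4(K_7(Q^*_{10}-4Q^*_9+Q^*_8))$ in the second. These constants are $9$ and $1$. The leading coefficient survives the next $U$ because $\delta_2=0$. So $e_{c,a}(3)=1$ for both pairs, and the congruence fails at $\alpha=3$.

For general unlisted pairs we have proved only the lower bound of Theorem \ref{thmC}. We do not know the exact set of $a$ for which $e_{c,a}(\alpha)\ge\lceil\alpha/2\rceil$ holds for every $\alpha$.

\section{Appendix}\label{secapp}

All entries are modulo $11$. We have $H=[1,-4,1]$, $R=[1,-3,-3,1]$, $\Pi_6K_9=[5,3]$, and
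\[
K_5=[1,4,5,8,0,0,1,0,0,8,5,4,1],\qquad K_7=[1,8,9,1,5,4,6,8,7,7,8,6,4,5,1,9,8,1].
\]
Modulo $R$ we have $B\equiv[3,4,9]$, and division by $z$ is the map $[c_0,c_1,c_2]\mapsto[c_1+3c_0,\,c_2+3c_0,\,-c_0]$. This produces the following table.
\[
\begin{array}{c|ccc}
n&Q_n&I_n&Q_n^*\\\hline
1&[2,7,8]&&\\
2&[1,7,10]&&\\
3&[3,5,3]&[1,6,4]&\\
4&[5,9,6]&[5,7,4]&\\
5&[6,8,7]&[0,10,8]&\\
6&[7,8,6]&[10,7,6]&[7,6,7]\\
7&[6,9,5]&[6,7,10]&[3,7,5]\\
8&[3,5,3]&[8,10,0]&[4,0,4]\\
9&[10,7,1]&[4,7,5]&[5,7,3]\\
10&[8,7,2]&[4,6,1]&[7,6,7]
\end{array}
\]

\end{document}
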